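# Linear Speedup for Byzantine Robust Learning: New Algorithms and Optimal Oracle Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many stochastic gradients must each of $n$ workers compute to find an $\varepsilon$-stationary point of a smooth non-convex function, if a fraction $\delta$ of the workers is Byzantine? Under bounded variance, the best known bounds scale as $(1/n+\delta)\varepsilon^{-4}$, so parallelism stops helping at $n\approx1/\delta$. This rate is optimal for methods built on a per-round robust aggregator. We prove that the complexity over all methods is
$$\Theta\Big(\frac{L\Delta}{\varepsilon^2}+\frac{L\Delta\sigma^2}{n\varepsilon^4}+\frac{\delta\sigma^2}{\varepsilon^2}\Big).$$
Linear speedup therefore survives any constant fraction $\delta<1/2$ of attackers. We also determine the complexity under mean-squared smoothness up to constants, and for finite sums up to logarithms. For finite sums with $m$ terms per worker, the price of robustness is a new term $(\delta mL\Delta/\varepsilon^2)^{2/3}$. Our methods allow heterogeneous data and compressed messages, and need no trusted data.

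## 1 INTRODUCTION

The main reason to train on many machines is *linear speedup*: with $n$ workers, each one computes $n$ times fewer stochastic gradients. In federated and volunteer computing, however, some workers may be *Byzantine* and send arbitrary messages.

The standard defense applies a robust aggregator in every round and reduces the noise of the messages by momentum or variance reduction (Karimireddy et al., 2021, 2022; Allouah et al., 2023a; Gorbunov et al., 2023). In the resulting rates, $1/n$ becomes $1/n+\delta$. For example, the bound for Byz-DASHA-PAGE of Rammal et al. (2024), the starting point of this work, carries the factor $\sqrt{1/n}+\sqrt\delta$. With 10% of attackers, a million workers have essentially the same guarantee as ten. Shi et al. (2025) prove that, under bounded variance, this loss is unavoidable if the server sees the messages only through such an aggregator.

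This leaves open whether the loss belongs to the problem or to the class of methods. *We show that it belongs to the class of methods, and we determine the true cost of Byzantine workers in the three standard oracle models.*

### 1.1 Technical Preliminaries

The workers $[n]$ consist of a good set $\mathcal G$ of size $G$ and a Byzantine set $\mathcal B$, both fixed and unknown. We seek a point with $\|\nabla f(x)\|\le\varepsilon$, where
$$f(x)=\frac1G\sum_{i\in\mathcal G}f_i(x),\qquad f_i(x)=\mathbb E_\xi f_i(x;\xi),\qquad x\in\mathbb R^d.$$
In the *finite-sum* case, $\xi$ is uniform on $[m]$. We know an integer $k=\delta n\ge1$ with $|\mathcal B|\le k$ and $\delta\le\delta_0<1/2$. Byzantine workers know the problem and the entire past, including the current good messages. They do not know future samples.

The letters $C,c$ denote sufficiently large and small positive constants that depend only on $\delta_0$. We put $\ell=\log(1+1/\delta)\ge1$.

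**Oracle model.** An *oracle call* by worker $i$ draws a fresh independent sample $\xi$ and returns the unbiased gradient $\nabla f_i(\cdot\,;\xi)$ at one or two chosen points. For finite sums, the worker may choose $\xi$. A *method with budget $N$* runs for $N$ steps, in each of which every worker makes at most one call. Randomization, computation and communication between steps are unrestricted.

**Communication compression.** Our methods work with any contractive compressor $\mathcal C$, meaning that $\mathbb E\|\mathcal C(x)-x\|^2\le(1-\alpha)\|x\|^2$ for some $\alpha\in(0,1]$. The choice $\alpha=1$ means no compression.

**Assumptions.** The first two assumptions are always in force.

**Assumption 1.1 (Smoothness).** The function $f$ is $L$-smooth and $f(x^0)-\inf f\le\Delta$. We write $K=L\Delta/\varepsilon^2$ and assume $K\ge1$.

**Assumption 1.2 ($(B,\zeta^2)$-heterogeneity).** For all $x$, $\ \frac1G\sum_{i\in\mathcal G}\|\nabla f_i(x)-\nabla f(x)\|^2\le B\|\nabla f(x)\|^2+\zeta^2$.

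The remaining assumptions describe the oracle.

**Assumption 1.3 (Bounded variance).** For all $x$, $\ \frac1G\sum_{i\in\mathcal G}\mathbb E\|\nabla f_i(x;\xi)-\nabla f_i(x)\|^2\le\sigma^2$.

**Assumption 1.4 (Mean-squared smoothness).** For all $x,y$,
$$\frac1G\sum_{i\in\mathcal G}\mathbb E\big\|\nabla f_i(x;\xi)-\nabla f_i(y;\xi)-\nabla f_i(x)+\nabla f_i(y)\big\|^2\le\mathcal L^2\|x-y\|^2.$$

**Assumption 1.5 (Individual smoothness).** Every $f_i(\cdot\,;\xi)$ with $i\in\mathcal G$ is $\mathcal L$-smooth.

Assumption 1.4 is the local Hessian variance condition used by Rammal et al. (2024), and Assumption 1.5 implies it. We write $\varrho=\mathcal L/L>0$.

### 1.2 Our Contributions

**Table 1.** Oracle calls per worker, with $K=L\Delta/\varepsilon^2$ and $\mathcal L=L$. Only the leading terms of earlier bounds are shown.

| Oracle | Earlier upper bound | This work |
|---|---|---|
| Bounded variance | $(\frac1n+\delta)\frac{K\sigma^2}{\varepsilon^2}$ (Karimireddy et al., 2022; Shi et al., 2025) | $\Theta\big(K+\frac{K\sigma^2}{n\varepsilon^2}+\frac{\delta\sigma^2}{\varepsilon^2}\big)$ |
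| Bounded variance, mean-squared smooth | $(\frac1{\sqrt n}+\sqrt\delta)\frac{K\sigma}{\varepsilon}$ (Karimireddy et al., 2021) | $\Theta\big(K+\frac{K\sigma}{n\varepsilon}+\frac{\delta\sigma^2}{\varepsilon^2}\big)$ |
| Individually smooth finite sum | $(\frac1{\sqrt n}+\sqrt\delta)K\sqrt m$ (Rammal et al., 2024) | $\widetilde\Theta\big(K+m+K\sqrt{\frac mn}+(\delta mK)^{2/3}\big)$ |

**⋄ Linear speedup under attack.** In all three models, $\delta$ disappears from the term that dominates as $\varepsilon\to0$. Under bounded variance, Byzantine workers cost only a constant factor once $K\ge\delta n$.

**⋄ Matching lower bounds.** Our lower bounds hold for all randomized methods, with unlimited communication and identical local objectives. The stochastic bounds match up to constants. The finite-sum bounds match up to logarithms, including the term of order $\varepsilon^{-4/3}$.

**⋄ No loss in accuracy or tolerance.** We require only $\delta\zeta^2\le c\varepsilon^2$ and $\delta B\le c$. Both conditions are necessary up to constants (Karimireddy et al., 2022; Allouah et al., 2023b).

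**⋄ Few communication rounds.** The methods take $O(K)$ iterations, as gradient descent does. Each worker sends $O(K\alpha^{-1}\log n)$ compressed messages.

### 1.3 Related Work on Byzantine Robustness

Alistarh et al. (2018) obtain the factor $1/n+\delta^2$ for convex problems with almost surely bounded noise, and prove it optimal there up to logarithms. Allen-Zhu et al. (2021) obtain $\widetilde O((1/n+\delta^2)\varepsilon^{-4})$ for non-convex problems with bounded noise and a Lipschitz Hessian. The recent bounds of Li et al. (2026) and Ruan et al. (2026) also have a leading term that does not vanish as $n$ grows.

Other approaches verify the workers directly. They recompute gradients on public data (Gorbunov et al., 2022) or use a trusted dataset on the server (Xie et al., 2019). We assume neither.

Spectral filtering is due to Diakonikolas et al. (2016), and Data and Diggavi (2021) apply it separately in each round of SGD. The closest predecessor of our aggregator is the online filter of Kane et al. (2024), who filter whole histories and name Byzantine learning as a motivation. Their error grows logarithmically with the horizon, which here would inflate the term $\delta\zeta^2$. Their good histories are also independent, whereas ours are coupled through the iterates. Appendix A lists the other tools that we borrow.

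## 2 METHODS WITH HISTORY-BASED AGGREGATION

### 2.1 HistAgg

Our methods share one aggregator, which controls the error summed over all rounds. Let
$$r=\lfloor\min\{k,(n-2k)/4\}\rfloor,\qquad k'=k+r,\qquad \bar n=n-2k',$$
and let $W=\{w\in[0,1]^n:\sum_iw_i=\bar n\}$. For a parameter $\beta\in\{0,1/\ell\}$, define
$$\psi(u)=1+\frac{\beta}{1+\delta-u},\qquad \phi(u)=2\int_0^u(u-s)\psi(s)\,ds,\qquad u\in[0,1].$$
We use $\beta=0$, for which $\psi=1$ and $\phi(u)=u^2$, everywhere except in Theorem 2.2(c).

> **Algorithm 1: HistAgg at scale $\Lambda$**
>
> Initialize $q_i=1$ for all $i\in[n]$. For $t=0,1,\dots$:
> 1. Receive $X_t=[g_1^t,\dots,g_n^t]$. Let $y_i=(g_i^0,\dots,g_i^t)$ be the history of worker $i$.
> 2. While some $w\in W$ and unit vector $e$ satisfy $\min_{a\in\mathbb R}\sum_iq_i(\langle e,y_i\rangle-a)^2/\psi(w_i)>\Lambda$:
>    - let $a$ be a median of all $n$ numbers $\langle e,y_i\rangle$, and let $s_i=(\langle e,y_i\rangle-a)^2/\psi(w_i)$;
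>    - set $q_i\leftarrow q_i\,(1-s_i/\max_{j:q_j>0}s_j)$ for all $i$ simultaneously.
> 3. If $\sum_iq_i<\bar n$, halt.
> 4. Over $W_t=\{w\in W:w_i=0\text{ whenever }q_i=0\}$, find a minimizer $w^t$ of
> $$F_t(w)=\Lambda\sum_{i:q_i>0}\frac{\phi(w_i)}{q_i}-\sum_{s<t}\|X_s(w-w^s)\|^2.$$
> 5. Output $X_tw^t/\bar n$.

Each pass through the loop zeroes at least one weight, so the loop terminates.

The full aggregator **HistAgg** runs copies at the scales $\Lambda_j=4^j\Lambda_0$, $j\ge0$, with outputs $g^{t,j}$. Let $\rho_j=6\sqrt{k\Lambda_j}/\bar n$. In round $t$, it returns $g^t=g^{t,j_t}$. Here $j_t$ is the least $j$ such that every copy $l\ge j$ is still running and satisfies
$$\sum_{s\le t}\|g^{s,l}-g^{s,l+1}\|^2\le9\rho_l^2.$$

Copies with $\Lambda_l>\sum_i\|y_i\|^2$ return the plain average, so only logarithmically many have to be simulated. For $\beta=0$, step 2 is an eigenvalue computation and step 4 is a convex quadratic program. Both need only $n\times n$ Gram matrices, so the aggregator runs in polynomial time.

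**Proposition 2.1.** *Consider any messages $g_i^t$, $t<T$. Suppose that a set $H\subseteq[n]$ with $|H|\ge n-k'$, vectors $\mu^t$ and a number $\lambda$ satisfy*
$$\sum_{t<T}\Big\|\sum_{i\in H}z_i(g_i^t-\mu^t)\Big\|^2\le\lambda\Big(\|z\|^2+\frac\beta k\|z\|_1^2\Big)\quad\text{for all }z\in\mathbb R^H.\tag{1}$$
*Let $\bar g_H^t=|H|^{-1}\sum_{i\in H}g_i^t$. Then the outputs of HistAgg satisfy*
$$\sum_{t<T}\|g^t-\bar g_H^t\|^2\le C\,\frac\delta n\,(\lambda+\Lambda_0).$$

The statement is deterministic. We may therefore choose $H$ and $\lambda$ after seeing the whole run.

### 2.2 Warm-up: Byz-Hist-SGD

> **Algorithm 2: Byz-Hist-SPIDER** (Byz-Hist-SGD when $\tau=1$)
>
> **Input:** $x^0$, $\varepsilon$, and positive integers $T,M,b,\tau,J$. For $t=0,\dots,T-1$:
> 1. If $t\ge1$, add $a_t=\lceil\max\{1,\|g^{t-1}\|/\varepsilon\}\rceil$ to a counter.
> 2. If $t=0$ or the counter is at least $\tau$, *restart*. Reset the counter to $0$, and let $h_i^t$ be the average of $M$ stochastic gradients at $x^t$. For finite sums, take $M=m$ and $h_i^t=\nabla f_i(x^t)$.
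> 3. Otherwise, divide $[x^{t-1},x^t]$ into $ba_t$ equal pieces with endpoints $p_0,\dots,p_{ba_t}$. With fresh samples, set
> $$h_i^t=h_i^{t-1}+\sum_{s=1}^{ba_t}\big(\nabla f_i(p_s;\xi_{i,s})-\nabla f_i(p_{s-1};\xi_{i,s})\big).$$
> 4. Worker $i$ starts from $g_i^t=0$. It repeats $J$ times: send $\mathcal C(h_i^t-g_i^t)$ and add this message to $g_i^t$.
> 5. The server computes $g^t=\mathrm{HistAgg}(g_1^t,\dots,g_n^t)$ and broadcasts $x^{t+1}=x^t-g^t/(2L)$.
>
> **Return** $\hat x$ uniform on $\{x^0,\dots,x^{T-1}\}$.

Throughout this section,
$$\delta B\le c,\quad\delta\zeta^2\le c\varepsilon^2,\quad T=\lceil16K\rceil,\quad\Lambda_0=c\varepsilon^2,\quad(1-\alpha)^J\le c/n.\tag{2}$$
For $\tau=1$, every iteration is a restart, and the method is minibatch SGD with HistAgg.

**Theorem 2.1.** *Let Assumptions 1.1–1.3 and (2) hold. Then Byz-Hist-SGD with $M=1+\lfloor C(\frac1n+\frac\delta T)\frac{\sigma^2}{\varepsilon^2}\rfloor$ achieves $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon^2$. The number of oracle calls per worker is*
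$$O\Big(\frac{L\Delta}{\varepsilon^2}+\frac{L\Delta\sigma^2}{n\varepsilon^4}+\frac{\delta\sigma^2}{\varepsilon^2}\Big).$$

A per-round aggregator pays a squared error of order $\delta\sigma^2/M$ in every round. HistAgg pays it once over the whole run, which is why the batch size contains $\delta/T$ in place of $\delta$. There is no conflict with Shi et al. (2025), since HistAgg lies outside their class.

### 2.3 Byz-Hist-SPIDER

With $\tau>1$, the workers use the SARAH/SPIDER estimator (Nguyen et al., 2017; Fang et al., 2018). Subdividing long steps keeps the variance accumulated between restarts uniformly bounded.

**Theorem 2.2.** *Let Assumptions 1.1, 1.2 and (2) hold. With the parameters given in Appendix E.2, Byz-Hist-SPIDER achieves $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon^2$. The expected number of oracle calls per worker is as follows.*

*(a) Under Assumptions 1.3 and 1.4,*
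$$O\Big(K+\frac{\varrho K\sigma}{n\varepsilon}+\frac{\delta\sigma^2}{\varepsilon^2}\Big).$$

*(b) For finite sums under Assumption 1.4,*
$$O\Big(K+m+\varrho K\sqrt{m/n}+\delta^{1/3}(\varrho mK)^{2/3}\Big).$$

*(c) For finite sums under Assumption 1.5, with $\beta=1/\ell$,*
$$O\Big(K+m+\varrho K\sqrt{m/n}+(\delta\ell\varrho mK)^{2/3}\Big).$$

The last term in (b) equals $m^{1/3}(\varrho K\sqrt{\delta m})^{2/3}$. This is a weighted geometric mean of the initialization cost of Byz-DASHA-PAGE and its Byzantine term. Hence (b) is never worse than the oracle complexity of that method, and it is better by a factor of up to $\sqrt{\delta n}$.

## 3 LOWER BOUNDS

Call a method *successful* on a class of problems if it returns $\hat x$ with $\|\nabla f(\hat x)\|\le\varepsilon$ with probability at least $3/4$. This must hold for every problem in the class, in every dimension, and under every attack.

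**Theorem 3.1.** *Let $K\ge C$, $B=\zeta=0$ and $\mathcal L=L$. The budget $N$ of every successful method satisfies the following bounds.*

*(a) Under Assumption 1.3,*
$$N\ge c\Big(K+\frac{K\sigma^2}{n\varepsilon^2}+\frac{\delta\sigma^2}{\varepsilon^2}\Big).$$

*(b) Under Assumptions 1.3 and 1.4,*
$$N\ge c\Big(K+\frac{K\sigma}{n\varepsilon}+\frac{\delta\sigma^2}{\varepsilon^2}\Big).$$

*(c) For finite sums under Assumption 1.5,*
$$N\ge c\Big(K+m+\frac{K\sqrt{m/n}}{\log(nmK)}+\frac{(\delta mK)^{2/3}}{\log^{4/3}(nmK)}\Big).$$

Conversely, run Algorithm 2 with accuracy $\varepsilon/3$ and stop it at nine times its expected cost. By Markov's inequality, it fails with probability at most $2/9$. Theorems 2.1, 2.2 and 3.1 thus prove the last column of Table 1.

Parts (a) and (b) adapt known constructions; the new lower bound is the last term of (c). It can dominate. For constant $\delta$ and $n=K=m$, the complexity is $O(m)$ without attackers and $\widetilde\Theta(m^{4/3})$ with them.

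**What remains open.** The finite-sum bounds differ by logarithms. We also do not know a polynomial-time implementation of HistAgg with $\beta=1/\ell$, so Theorem 2.2(c) concerns oracle complexity only. The polynomial-time version in Theorem 2.2(b) is optimal up to logarithms when $\delta$ is constant. We make no optimality claim for the number of compressed messages.

## A EXTRA RELATED WORK

**Aggregation and compression.** The downweighting invariant of Lemma D.1 is the standard one for filters. Step 4 of Algorithm 1 borrows the indefinite quadratic costs of $H^\infty$ estimation (Hassibi et al., 1999). The choice of scale follows Lepski (1990). Repeated compression of the residual is taken from Huang et al. (2022).

**Concentration.** We use tangent sequences (de la Peña and Giné, 1999), the hyperbolic cosine argument of Pinelis (1994), a PAC-Bayesian change of measure (Catoni, 2007), and Maurey's sampling argument (Pisier, 1981). Lemma B.3 combines the $\pi/2$ theorem of Nesterov (1998) with column selection by factorization (Tropp, 2009).

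**Lower bounds.** The link function is due to Carmon et al. (2020), its random masking to Arjevani et al. (2023), and the two-point contamination argument to Chen et al. (2018). Peng et al. (2026) hide the links of a chain in nearly balanced signs to prove single-machine finite-sum bounds. We use such signs on a tree and add an attack that erases their bias.

## B USEFUL IDENTITIES AND INEQUALITIES

**Lemma B.1** (Li et al., 2021, Lemma 2). *If $f$ is $L$-smooth and $x^+=x-\gamma g$ with $\gamma>0$, then*
$$f(x^+)\le f(x)-\tfrac\gamma2\|\nabla f(x)\|^2-\tfrac\gamma2(1-L\gamma)\|g\|^2+\tfrac\gamma2\|g-\nabla f(x)\|^2.$$

**Lemma B.2** (Gibbs variational inequality). *For distributions $P,Q$ on a finite set and any function $U$,*
$$\mathbb E_QU\le\mathrm{KL}(Q\|P)+\log\mathbb E_Pe^U.$$

**Lemma B.3.** *Let $S\succeq0$ and $a,R\ge0$. Suppose that $z^\top Sz\le a\|z\|^2+R$ whenever $\|z\|_\infty\le1$. Then deleting at most $r$ indices leaves a principal submatrix of norm at most $\frac\pi2\big(a+\frac R{r+1}\big)$.*

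*Proof.* Let $Y\succeq0$ have diagonal entries at most $1$. Draw $\omega\sim\mathcal N(0,Y)$ and put $z_i=\sqrt{Y_{ii}}\operatorname{sign}\omega_i$. Then $\mathbb Ez\omega^\top=\sqrt{2/\pi}\,Y$. The second moment matrix of $z-\sqrt{2/\pi}\,\omega$ is therefore $\mathbb Ezz^\top-\frac2\pi Y$, which must be positive semidefinite. Averaging the hypothesis over $z$ gives $\langle\frac2\pi S-aI,Y\rangle\le R$.

By semidefinite duality (both programs are strictly feasible), some diagonal $D\succeq0$ satisfies $\operatorname{tr}D\le R$ and $\frac2\pi S-aI\preceq D$. Delete the indices of its $r$ largest entries. ∎

## C SKETCH OF THE PROOFS

Concatenate the $T$ minibatch errors of a good worker. The covariance of this vector has trace of order $T\sigma^2/M$. Its operator norm is only of order $\sigma^2/M$, because errors in different rounds are uncorrelated. Robust mean estimation charges $1/n$ to the trace and $\delta$ to the operator norm, which suggests
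$$\mathbb E\sum_{t<T}\|g^t-\nabla f(x^t)\|^2\lesssim\frac{T\sigma^2}{nM}+\frac{\delta\sigma^2}M+T\delta\zeta^2.$$

Two obstacles remain. The server must answer before the histories are complete, which Appendix D handles. The histories are dependent and have only two moments, which Appendix E handles.

For the finite-sum lower bound, the solution lies at the end of a hidden path in a binary tree. Exact local gradients resolve only logarithmically many forks per $m$ steps. The attackers remove all statistical evidence about the other forks.

## D MISSING PROOFS FOR HistAgg

Put $\kappa=1/2-\delta_0$. Then $k'\le2k$, $\bar n\ge\kappa n$ and $r+1\ge\kappa k$. Both lemmas below assume (1) and concern one copy with $\Lambda\ge60\lambda/\kappa$.

### D.1 Technical Lemmas

**Lemma D.1.** *At all times, $\sum_{i\in H}(1-q_i)\le k'$. In particular, $\sum_{i\in H}q_i\ge\bar n$ and the copy never halts.*

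*Proof.* Every $w\in W$ has $\sum_i(1+\delta-w_i)=k+2k'\le5k$. By Cauchy–Schwarz, the right side of (1) is thus at most $5\lambda\sum_{i\in H}\psi(w_i)z_i^2$.

Consider a pass through the loop, with direction $e$. Let $\mu=(\mu^0,\dots,\mu^t)$ and $\alpha_i=\langle e,y_i-\mu\rangle$. Taking $z_i=\alpha_i/\psi(w_i)$ gives
$$\sum_{i\in H}\alpha_i^2/\psi(w_i)\le5\lambda\qquad\text{for every }w\in W.\tag{3}$$

Let $\tilde a=a-\langle e,\mu\rangle$, where $a$ is the median. At least $n/2-k'=\bar n/2$ indices of $H$ have $|\alpha_i|\ge|\tilde a|$. Applying (3) to the constant vector in $W$ gives $\tilde a^2\le10\lambda\psi(\bar n/n)/\bar n$. Since $1/\psi$ is concave, $\sum_i1/\psi(w_i)\le n/\psi(\bar n/n)$. Therefore
$$\sum_{i\in H}q_is_i\le2\sum_{i\in H}\frac{\alpha_i^2+\tilde a^2}{\psi(w_i)}\le10\lambda+\frac{20\lambda}\kappa\le\frac\Lambda2.$$

On the other hand, $\sum_iq_is_i>\Lambda$. Each pass thus removes less weight from $H$ than from its complement, whose total weight is at most $k'$. ∎

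**Lemma D.2.** $\sum_{t<T}\|X_tw^t/\bar n-\bar g_H^t\|^2\le36k\Lambda/\bar n^2$.

*Proof.* Let $F_t^+(w)=F_t(w)-\|X_t(w-w^t)\|^2$.

*Step 1: $F_t^+$ is convex on $W_t$.* Let $z$ be supported on $\{i:q_i>0\}$, with $\sum_iz_i=0$. For every unit $e$ and every $a$, we have $\langle e,\sum_iz_iy_i\rangle=\sum_iz_i(\langle e,y_i\rangle-a)$. Since the loop has ended, Cauchy–Schwarz gives, for all $w\in W$,
$$\sum_{s\le t}\|X_sz\|^2=\Big\|\sum_iz_iy_i\Big\|^2\le\Lambda\sum_{i:q_i>0}\frac{\psi(w_i)z_i^2}{q_i}.$$
As $\phi''=2\psi$, the second derivative of $F_t^+$ along $z$ is nonnegative.

*Step 2: the minimum never decreases.* The functions $F_t$ and $F_t^+$ have the same value and gradient at $w^t$. By convexity, $w^t$ also minimizes $F_t^+$ on $W_t$. The weights $q_i$ only decrease and $\phi\ge0$, so $F_{t+1}\ge F_t^+$ on $W_{t+1}\subseteq W_t$. Together with Jensen's inequality, this gives
$$\min_{W_{T-1}}F_{T-1}^+\ge\min_{W_0}F_0\ge\Lambda n\,\phi(\bar n/n).\tag{4}$$

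*Step 3: a comparator.* Take the final weights $q$ and put $Q=\sum_{i\in H}q_i\ge\bar n$. Define $w_i^\star=\bar nq_i/Q\le q_i$ on $H$ and $w_i^\star=0$ elsewhere, so that $w^\star\in W_{T-1}$. Since $\psi$ is nondecreasing, $\phi(u)\le u^2\phi(1)$. Hence $\sum_{i:q_i>0}\phi(w_i^\star)/q_i\le n\phi(1)$. Also $\phi'(1)=2\int_0^1\psi\le4$. Evaluating (4) at $w^\star$ yields
$$\sum_{t<T}\|X_t(w^\star-w^t)\|^2\le\Lambda n\big(\phi(1)-\phi(\bar n/n)\big)\le8k'\Lambda\le16k\Lambda.$$

Finally, $X_tw^\star/\bar n-\bar g_H^t=\sum_{i\in H}z_i(g_i^t-\mu^t)$ with $z_i=(q_i-Q/|H|)/Q$. Lemma D.1 gives $\|z\|^2\le k'/\bar n^2$ and $\|z\|_1\le2k'/\bar n$. By (1), these differences have total squared norm at most $18k\lambda/\bar n^2$. The claim follows from $2(16\Lambda+18\lambda)\le36\Lambda$. ∎

### D.2 Proof of Proposition 2.1

If $\Lambda_l>\sum_i\|y_i\|^2$, copy $l$ has not entered its loop, and its functions $F_s$ are strictly convex. By induction on $s$, their minimizers are the constant vector in $W$. All such copies output the plain average, so $j_t$ exists.

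Let $j^\star$ be the least $j\ge0$ with $\Lambda_j\ge60\lambda/\kappa$. Measure sequences by the norm $(\sum_t\|\cdot\|^2)^{1/2}$. By Lemma D.2, every copy $l\ge j^\star$ is within $\rho_l$ of $(\bar g_H^t)_t$. Since $\rho_l+\rho_{l+1}=3\rho_l$, we have $j_t\le j^\star$ for all $t$. Now write
$$g^t-g^{t,j^\star}=\sum_{l<j^\star}\mathbf 1\{j_t\le l\}\,(g^{t,l}-g^{t,l+1}).$$
The $l$-th sequence on the right has norm at most $3\rho_l$, by the definition of $j_t$ at the last time when $j_t\le l$. Hence $(g^t-\bar g_H^t)_t$ has norm at most $\rho_{j^\star}+3\sum_{l<j^\star}\rho_l\le4\rho_{j^\star}$. It remains to use $\Lambda_{j^\star}\le\Lambda_0+240\lambda/\kappa$. ∎

## E MISSING PROOFS FOR Byz-Hist-SGD AND Byz-Hist-SPIDER

### E.1 Technical Lemmas

Let $(u_s)$ be a finite martingale difference sequence in $\mathbb R^d$, and let $\mathbb E_s$ denote conditional expectation at time $s$. Each index $s$ has a fixed *owner* $i(s)\in\mathcal G$. The indices are divided into fixed consecutive *blocks*. Block $j$ carries an indicator $I_j\in\{0,1\}$ that is known at its start, and $\mathcal E=\sum_jI_j$. Define
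$$\Gamma_u(z)^2=\sum_j\ \max_{\text{prefixes }P\text{ of block }j}\Big\|\sum_{s\in P}z_{i(s)}u_s\Big\|^2,\qquad z\in\mathbb R^{\mathcal G}.$$
This quantity is convex in $z$ and convex in $u$.

We will symmetrize as follows. Given the whole process, draw independent $u_s'$, each from the conditional law of $u_s$ given its past. Then $\tilde u_s=u_s-u_s'$ is conditionally symmetric in the joint filtration, and it has twice the conditional variance of $u_s$. Its mean given the original process is $u_s$. By Jensen's inequality, replacing $u$ with $\tilde u$ can only increase the expectation of a convex function.

**Lemma E.1.** *Let the $u_s$ be conditionally symmetric and fix $z$. Suppose that $\sum_{s\in\text{block }j}z_{i(s)}^2\|u_s\|^2\le aI_j$ almost surely for all $j$. Then*
$$\mathbb E\exp\big(\Gamma_u(z)^2/(4a)-\mathcal E\log3\big)\le1.$$

*Proof.* The function $\cosh\sqrt{\cdot}$ is convex, so
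$$\tfrac12\big(\cosh\|x+y\|+\cosh\|x-y\|\big)\le\cosh\|x\|\cosh\|y\|\le e^{\|y\|^2/2}\cosh\|x\|.$$
Within one block, let $\Sigma_s$ be the partial sums of $z_{i(s)}u_s$, and let $A_s$ be the partial sums of their squared norms. For $\theta>0$, the process $\cosh(\theta\|\Sigma_s\|)e^{-\theta^2A_s/2}$ is then a supermartingale.

The maximal inequality with $\theta=x/a$ gives $\mathbb P(\max_s\|\Sigma_s\|\ge x)\le2e^{-x^2/(2a)}$, conditionally on the start of the block. The conditional mean of $\exp(\max_s\|\Sigma_s\|^2/(4a))$ is thus at most $1+\int_1^\infty2y^{-2}dy=3$. It equals $1$ if $I_j=0$. Multiply over the blocks. ∎

The next lemma is the main probabilistic step. It needs only second moments and loses no logarithm.

**Lemma E.2 (Finite variance).** *Suppose that $\sum_{s\in\text{block }j}\mathbb E_{s-1}\|u_s\|^2\le VI_j$ almost surely for all $j$. Then*
$$\mathbb E\max_{\|z\|_\infty\le1}\big\{\Gamma_u(z)^2-32V\|z\|^2\big\}\le56V\,\mathbb E\mathcal E.$$

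*Proof.* It suffices to treat $\tilde u$, whose variance in block $j$ is at most $2VI_j$.

*Step 1: clipping with a running budget.* Fix a block and put $\nu_s=\mathbb E_{s-1}\|\tilde u_s\|^2$. Start with a budget $\rho=0$. At index $s$, set $y_s=\rho_{s-1}+2\nu_s$, and let $\hat u_s$ be the projection of $\tilde u_s$ onto the ball of radius $\sqrt{y_s}$. Then set $\rho_s=y_s-\|\hat u_s\|^2\ge0$. The $\hat u_s$ are conditionally symmetric. Both $\rho_s$ and $\sum_s\|\hat u_s\|^2$ are at most $4VI_j$.

Let $d_s=\|\tilde u_s-\hat u_s\|$. If $y_s>0$, then
$$d_s+\sqrt{y_s}-\sqrt{\rho_s}\le\|\tilde u_s\|^2/\sqrt{y_s}.$$
Indeed, the left side is $\sqrt{y_s}-\sqrt{y_s-\|\tilde u_s\|^2}$ if no clipping occurs, and $\|\tilde u_s\|$ otherwise. Moreover, $\nu_s/\sqrt{y_s}\le\sqrt{y_s}-\sqrt{\rho_{s-1}}$. Hence
$$\mathbb E_{s-1}d_s\le\mathbb E_{s-1}\sqrt{\rho_s}-\sqrt{\rho_{s-1}},$$
which also holds trivially when $y_s=0$.

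By telescoping, the conditional expectation of the remaining sum of the $d_s$ is at most $2\sqrt VI_j$ at every moment of the block. For $D_j=\sum_sd_s$, we obtain
$$\mathbb ED_j^2=\mathbb E\sum_sd_s^2+2\,\mathbb E\sum_sd_s\,\mathbb E_s\sum_{s'>s}d_{s'}\le(2V+8V)\,\mathbb EI_j.$$

*Step 2: change of measure.* Define
$$Z=2^{-G}\sum_{\omega\in\{\pm1\}^{\mathcal G}}\exp\big(\Gamma_{\hat u}(\omega)^2/(16V)-\mathcal E\log3\big).$$
Lemma E.1 gives $\mathbb EZ\le1$, so $\mathbb E\log Z\le0$. For $\|z\|_\infty\le1$, let $Q_z$ be the product distribution on signs with mean $z$. Bounding KL by $\chi^2$ in each coordinate shows that its divergence from the uniform distribution is at most $\|z\|^2$. Convexity and Lemma B.2 give, for all such $z$ at once,
$$\Gamma_{\hat u}(z)^2\le\mathbb E_{\omega\sim Q_z}\Gamma_{\hat u}(\omega)^2\le16V\big(\|z\|^2+\mathcal E\log3+\log Z\big).$$
Finally, $\Gamma_{\tilde u}(z)^2\le2\Gamma_{\hat u}(z)^2+2\sum_jD_j^2$ and $32\log3+20\le56$. ∎

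**Lemma E.3 (Bounded increments).** *Suppose that each owner has at most $P$ indices per block, and that $\|u_s\|^2\le I_jv/P$ in block $j$. Then there is a random $U$ with $\mathbb EU\le Cv(\mathbb E\mathcal E+k\ell)$ such that*
$$\Gamma_u(z)^2\le U\big(\|z\|^2+\|z\|_1^2/k\big)\qquad\text{for all }z.$$

*Proof.* Let $\mathcal Z$ be the set of nonzero integer vectors with $\|z\|_1\le k$. Then $|\mathcal Z|\le\binom{2n+k}k\le(3e/\delta)^k$. Put $U=\max_{z\in\mathcal Z}\Gamma_u(z)^2/\|z\|^2$. Symmetrize, apply Lemma E.1 with $a=4v\|z\|^2$, and sum over $\mathcal Z$. Jensen's inequality then gives $\mathbb EU\le16v(\mathbb E\mathcal E\log3+\log|\mathcal Z|)$.

For $z\ne0$, let $\hat z$ be the average of $k$ independent vectors, each equal to $\|z\|_1\operatorname{sign}(z_i)\mathbf e_i$ with probability $|z_i|/\|z\|_1$. It has mean $z$ and is a multiple of an element of $\mathcal Z$. Hence
$$\Gamma_u(z)^2\le\mathbb E_{\hat z}\Gamma_u(\hat z)^2\le U\,\mathbb E\|\hat z\|^2\le U\big(\|z\|^2+\|z\|_1^2/k\big).\qquad∎$$

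We return to Algorithm 2. An *epoch* runs from one restart to just before the next. Let $\mathcal E$ be the number of epochs, and put
$$v=\frac{\sigma^2}M+\frac{(\tau-1)\varrho^2\varepsilon^2}b,\qquad Y=\mathbb E\sum_{t<T}\Big(\|\nabla f(x^t)\|^2+\tfrac12\|g^t\|^2\Big).$$
The first term of $v$ is omitted for finite sums, and the second is omitted for $\tau=1$. Let $\bar\delta=\delta^2\ell^2$ in the setting of Theorem 2.2(c), and $\bar\delta=\delta$ otherwise.

**Lemma E.4 (Aggregation error).** *If $(1-\alpha)^J\le1/n$, then $Y<\infty$ and*
$$\mathbb E\sum_{t<T}\|g^t-\nabla f(x^t)\|^2\le C\Big[\tau v\Big(\frac{\mathbb E\mathcal E}n+\bar\delta\Big)+\delta(T\zeta^2+BY)+(1-\alpha)^JY+\Lambda_0\Big].$$

*Proof.* If $x^0,\dots,x^t$ are square integrable, so are the good messages up to round $t$. Proposition 2.1 with $H=\mathcal G$, $\mu^s=0$ and $\lambda=\sum_{s\le t}\sum_{i\in\mathcal G}\|g_i^s\|^2$ shows the same for $g^t$. By induction, $Y<\infty$.

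For $i\in\mathcal G$, write $g_i^t-\nabla f(x^t)=e_i^t+d_i^t+c_i^t$, where
$$e_i^t=h_i^t-\nabla f_i(x^t),\qquad d_i^t=\nabla f_i(x^t)-\nabla f(x^t),\qquad c_i^t=g_i^t-h_i^t.$$
Let $S$ be the Gram matrix defined by $z^\top Sz=\sum_t\|\sum_{i\in\mathcal G}z_ie_i^t\|^2$. Put $\Sigma_d=\sum_{t,i}\|d_i^t\|^2$ and $\Sigma_c=\sum_{t,i}\|c_i^t\|^2$.

*Sampling noise.* An epoch has at most $\tau$ iterations and $(\tau-1)b$ pieces. Each piece has length at most $\varepsilon/(2Lb)$. Create one block for each of the $T$ potential epochs, and let $I_j$ indicate that epoch $j$ occurs. In a block, each good worker owns $M$ indices for the restart samples (none for finite sums) and $(\tau-1)b$ indices for the pieces. Order the indices as the samples are drawn, cycling through the workers. Let $u_s$ be the centered contribution of the sample to $h_i^t$, or zero if the index is unused.

The hypothesis of Lemma E.2 holds with $V=nv$. Each $\sum_iz_ie_i^t$ is a prefix sum of its block, so $z^\top Sz\le\tau\Gamma_u(z)^2$. Doob's inequality gives
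$$\mathbb E\,\mathbf 1^\top S\mathbf 1\le4\tau nv\,\mathbb E\mathcal E,\qquad\mathbb E\operatorname{tr}S\le4\tau nv\,\mathbb E\mathcal E.\tag{5}$$

We claim that there are a random $H\subseteq\mathcal G$ with $|\mathcal G\setminus H|\le r$ and a random $\lambda_e$ with two properties. First, $z^\top Sz\le\lambda_e(\|z\|^2+\beta\|z\|_1^2/k)$ on $\mathbb R^H$. Second,
$$\frac\delta n\,\mathbb E\lambda_e+\frac1{n^2}\,\mathbb E\,\mathbf 1_H^\top S\mathbf 1_H\le C\tau v\Big(\frac{\mathbb E\mathcal E}n+\bar\delta\Big).\tag{6}$$

For $\beta=0$, Lemma E.2 gives $z^\top Sz\le32\tau nv\|z\|^2+R$ for $\|z\|_\infty\le1$, where $R\ge0$ and $\mathbb ER\le56\tau nv\,\mathbb E\mathcal E$. Lemma B.3 provides $H$ with $\lambda_e\le C(\tau nv+R/k)$. Writing $\mathbf 1_H=\mathbf 1-\mathbf 1_{\mathcal G\setminus H}$, we get
$$\mathbf 1_H^\top S\mathbf 1_H\le2\cdot\mathbf 1^\top S\mathbf 1+2(32\tau nvk+R).$$
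Together with (5), this proves (6).

In the setting of Theorem 2.2(c), we have $\|u_s\|\le\varrho\varepsilon/b$, so Lemma E.3 applies with $P=(\tau-1)b$. Take $H=\mathcal G$ and $\lambda_e=\tau\ell U$. Then (6) follows from (5) and $\delta\ell\le1$.

*Heterogeneity and compression.* Assumption 1.2 gives $\mathbb E\Sigma_d\le n(T\zeta^2+BY)$. Contractivity gives $\mathbb E\|c_i^t\|^2\le(1-\alpha)^J\mathbb E\|h_i^t\|^2$. By (5),
$$\mathbb E\Sigma_c/n\le3(1-\alpha)^J\big(4\tau v\,\mathbb E\mathcal E+T\zeta^2+BY+Y\big).$$

*Conclusion.* Condition (1) holds with $\mu^t=\nabla f(x^t)$ and $\lambda=3(\lambda_e+\Sigma_d+\Sigma_c)$. Since $\sum_{i\in\mathcal G}d_i^t=0$ and $|H|\ge n/2$, we also have
$$\sum_t\|\bar g_H^t-\nabla f(x^t)\|^2\le\frac{12}{n^2}\big(\mathbf 1_H^\top S\mathbf 1_H+k\Sigma_d+n\Sigma_c\big).$$
Combine this with Proposition 2.1, take expectations, and use $(1-\alpha)^J\le1/n\le\delta$. ∎

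### E.2 Proof of Theorems 2.1 and 2.2

Let $\tau\le T$ and $\theta=1/n+\tau\bar\delta/T$. Choose
$$M=1+\lfloor C\theta\sigma^2/\varepsilon^2\rfloor\ \ \text{(or $M=m$ for finite sums)},\qquad b=1+\lfloor C\theta(\tau-1)\varrho^2\rfloor,$$
so that $v\theta\le c\varepsilon^2$.

The restart rule gives $\tau(\mathcal E-1)\le\sum_ta_t$, and $a_t\le2+\|g^{t-1}\|^2/\varepsilon^2$. Therefore
$$\mathbb E\sum_ta_t\le2T+2Y/\varepsilon^2,\qquad\tau\,\mathbb E\mathcal E\le3T+2Y/\varepsilon^2.\tag{7}$$
By (2) and (7), the bound of Lemma E.4 is at most $T\varepsilon^2/4+Y/2$ when $c$ is small enough. Summing Lemma B.1 with $\gamma=1/(2L)$ gives
$$Y\le4L\Delta+T\varepsilon^2/4+Y/2.$$
Since $4L\Delta\le T\varepsilon^2/4$, we get $Y\le T\varepsilon^2$. Hence $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon^2$.

By (7), the expected number of calls per worker is at most $5TM/\tau+4Tb$. In the stochastic cases, with $s=\sigma/\varepsilon$, this is
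$$O\Big(T+\frac Tn\Big(\frac{s^2}\tau+(\tau-1)\varrho^2\Big)+\delta\big(s^2+(\tau-1)^2\varrho^2\big)\Big).$$
The choice $\tau=1$, for which the cost is exactly $TM$, proves Theorem 2.1. The choice $\tau=\min\{T,1+\lfloor s/\varrho\rfloor\}$ proves Theorem 2.2(a), because $1/n\le\delta$.

For finite sums, the cost is
$$O\Big(T+\frac{Tm}\tau+\frac{T(\tau-1)\varrho^2}n+\bar\delta(\tau-1)^2\varrho^2\Big).$$
Take $\tau=\min\{T,1+\lfloor\tau_*\rfloor\}$ with $\tau_*=\min\{\sqrt{nm}/\varrho,\ (mT/(\bar\delta\varrho^2))^{1/3}\}$. The cost becomes
$$O\big(T+m+\varrho T\sqrt{m/n}+\bar\delta^{1/3}(\varrho mT)^{2/3}\big),$$
which proves (b) and (c). ∎

## F MISSING PROOFS FOR THE LOWER BOUNDS

Fix a successful method with budget $N$, and let $x^0=0$. All our instances have $f_i=f$. Byzantine workers will run the method faithfully on forged oracle answers. The whole system is then one randomized algorithm that makes $n$ calls per step.

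When we use attackers, each worker is Byzantine independently with probability $\pi=\delta/10$. Markov's inequality gives $\mathbb P(|\mathcal B|>k)\le1/10$. The method must therefore succeed with probability at least $\frac9{10}\cdot\frac34>\frac23$.

### F.1 Technical Lemmas

**Lemma F.1.** *In cases (a) and (b), $N\ge c\delta\sigma^2/\varepsilon^2$. In case (c), $N\ge m$.*

*Proof.* Let $f_\pm(x)=Lx^2/2\pm2\varepsilon x$ on $\mathbb R$. The initial gap is $2\varepsilon^2/L\le\Delta$, and no point is $\varepsilon$-stationary for both functions.

For (a) and (b), let the oracle return $Lx\pm2\varepsilon\xi/p$, where $\xi\sim\mathrm{Bernoulli}(p)$ and $p=\min\{1,4\varepsilon^2/\sigma^2\}$. Assumptions 1.3 and 1.4 hold. Let $P_\pm$ be the law of a worker's $N$ offsets $\pm2\varepsilon\xi/p$. These two laws are within total variation distance $Np$.

If $Np\le\pi$, there are laws $Q_\pm$ with
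$$(1-\pi)P_++\pi Q_+=(1-\pi)P_-+\pi Q_-.$$
Namely, let $\pi Q_\pm$ be the positive part of $(1-\pi)(P_\mp-P_\pm)$ plus a common remainder. When the attackers sample from $Q_\pm$, the output has the same law for both signs. This contradicts success, so $N>\pi/p$.

For (c), use no attackers. Add $(\omega_{ij}-\frac1m\sum_{j'}\omega_{ij'})x$ to component $j$ of worker $i$, with independent $\omega_{ij}\sim\mathcal N(0,\rho^2)$. If $N<m$, each worker sees at most $m-1$ coefficients. By exchangeability, we may take them to be the first $m-1$. Their covariance is $\rho^2$ times a nonsingular matrix. The total variation distance between the two signs thus tends to $0$ as $\rho\to\infty$, which again contradicts success. ∎

**The hard function.** Let $\Psi(a)=\exp(1-(2a-1)^{-2})$ for $a>1/2$, and $\Psi(a)=0$ otherwise. Let $\Phi(b)=\sqrt e\int_{-\infty}^be^{-s^2/2}ds$, and
$$h(a,b)=\Psi(-a)\Phi(-b)-\Psi(a)\Phi(b).$$
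The function $h$ and its first two derivatives are bounded, and they vanish when $|a|\le1/2$. Moreover, $\partial_ah\le0$ everywhere, and $\partial_bh<-1$ when $|a|\ge1>|b|$.

Take a complete rooted tree of depth $D$, with one coordinate $x_v$ for each non-root node. Put $x_{\rm root}=1$ and $h_v(x)=h(x_{\mathrm{parent}(v)},x_v)$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\omega(x)=\chi(\|x\|/R)$ with $R=C\sqrt D$. For a uniformly random root-to-leaf path $\theta=(\theta_0,\dots,\theta_D)$, define
$$F_\theta(x)=\tfrac14\|x\|^2+\omega(x)\sum_{l=1}^Dh_{\theta_l}(x).$$

**Lemma F.2.**

*(i) $F_\theta(0)-\inf F_\theta\le CD$.*

*(ii) If $\|\nabla F_\theta(x)\|\le1/2$, then $\|x\|\le R$ and $|x_{\theta_l}|\ge1$ for all $l$.*

*(iii) Let $A\ge1$ and $|z_v|\le A$, and let each node have at most two children with $z_v\ne0$. Then $\frac14\|x\|^2+\omega\sum_vz_vh_v$ is $CA$-smooth.*

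*Proof.* Part (i) holds because $h$ is bounded.

For (ii), if $\|x\|>R$, then $\|\nabla F_\theta(x)\|\ge R/2-O(\sqrt D)-O(D/R)>1/2$. If $\|x\|\le R$ and $l$ is the first index with $|x_{\theta_l}|<1$, then the corresponding partial derivative is less than $1/2-1$.

For (iii), the Hessian of $\sum_vz_vh_v$ has at most four nonzero entries per row, each of size $O(A)$. For $\|x\|\le2R$, only $O(R^2)$ terms have a parent coordinate above $1/2$ in absolute value. The sum is therefore $O(AR^2)$ and its gradient is $O(AR)$. The first two derivatives of $\omega$ are $O(1/R)$ and $O(1/R^2)$. The product rule completes the proof. ∎

**Scaling.** Suppose that an instance has smoothness constants at most $CA$. Replace each function $F$ by $2\varepsilon\rho F(x/\rho)$ with $\rho=2CA\varepsilon/L$. The smoothness constants become at most $L$, and $\varepsilon$-stationarity corresponds to $\|\nabla F_\theta\|\le1/2$. For an absolute constant $c_0$, the initial gap is at most $\Delta$ whenever
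$$AD\le c_0K.\tag{8}$$

### F.2 Proof of Theorem 3.1(a), (b)

No attackers are used here. Let $\upsilon(a)=1-\chi(4|a|)$, and define
$$\Theta_l(x)=\chi\Big(1+\sum_{l'\ge l}\upsilon(x_{\theta_{l'}})^2\Big),\qquad Q(x)=\omega(x)\sum_lh_{\theta_l}(x)\Theta_l(x).$$
Each $\Theta_l$ has gradient and Hessian of norm $O(1)$, because the inner sum is at most $1$ wherever these are nonzero. The $l$-th term of $Q$ and its derivatives vanish unless $|x_{\theta_{l-1}}|>1/2$ and $|x_{\theta_{l'}}|<1/2$ for all $l'\ge l$. At most one $l$ qualifies, so $\nabla Q$ and $\nabla^2Q$ have norm $O(1)$.

The oracle returns $\nabla F_\theta+(\xi/p-1)\nabla Q$ with $\xi\sim\mathrm{Bernoulli}(p)$. Its variance is at most $C(1-p)/p$, and Assumption 1.4 holds with constant $C/\sqrt p$.

Suppose that $\theta_0,\dots,\theta_j$ have been revealed. Call $x$ *ordinary* if $\|x\|\ge2R$ or if $|x_{\theta_l}|\le1/4$ for all $l>j$. At an ordinary point, the answer is determined by $\theta_0,\dots,\theta_j$ when $\xi=0$, and by $\theta_0,\dots,\theta_{j+1}$ when $\xi=1$. Reveal one more node after each step in which some worker draws $\xi=1$.

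Consider the run in which all answers are computed as if the points were ordinary. In this run, $\theta_{j+1}$ is uniform among the children of $\theta_j$, given the past. A point of norm below $2R$ has at most $64R^2$ coordinates above $1/4$ in absolute value. If the arity of the tree is large enough, then with probability at least $9/10$ all queries and the output are ordinary. On this event, the run agrees with the real one.

By Lemma F.2(ii), an ordinary output succeeds only if the whole path has been revealed. By Markov's inequality, the success probability is at most $1/10+N\min\{1,np\}/D$. Thus
$$N\ge\tfrac D2\max\{1,1/(np)\}.$$

For $p=1$, $A=1$ and $D=\lfloor c_0K\rfloor$, the oracle is exact. This proves $N\ge cK$ in all three cases of the theorem.

Now let $p=\min\{1,C\varepsilon^2/\sigma^2\}$, so that Assumption 1.3 holds after scaling. The same $A$ and $D$ give $N\ge cK\sigma^2/(n\varepsilon^2)$ in case (a).

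In case (b), take $A=p^{-1/2}$ and $D=\lfloor c_0K\sqrt p\rfloor$. If $D\ge1$, we get $N\ge cK\sigma/(n\varepsilon)$. Otherwise $K\le C\sigma/\varepsilon$, and this term is $O(\delta\sigma^2/\varepsilon^2)$. Lemma F.1 completes both cases. ∎

### F.3 Proof of Theorem 3.1(c)

We already know that $N\ge m$ and $N\ge cK$. We may assume $m\ge4$ and $N\le mK$, since the claim is immediate otherwise. Set
$$s=\lfloor m/4\rfloor,\qquad\Pi=\lceil(N+1)/s\rceil,\qquad\nu=\lceil C\log(nN)\rceil,\qquad D=\Pi\nu,$$
$$a=\Big\lceil\frac{mD}{2c_0K}\Big\rceil,\qquad A=\frac m{2a},\qquad\eta=\frac as\le\frac{CN\nu}{mK}.$$
We will prove that
$$\eta^2ns>\tfrac14\qquad\text{and}\qquad\eta^2N\nu\log(10n)>\pi^2/8.\tag{9}$$
Inserting the upper bound on $\eta$ gives $N\ge cK\sqrt{m/n}/\nu$ and $N\ge c(\delta mK)^{2/3}/\nu^{4/3}$. As $\nu=O(\log(nmK))$, this proves the theorem.

Suppose that one of the inequalities in (9) fails. Then $\eta\le1/2$, so $a\le s$ and $A\ge2$.

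**The instance.** Use the binary tree. Independently for each worker $i$ and node $v$, let $(z_{ijv})_{j\le4s}$ be a uniformly shuffled vector of signs. It has $2s+a$ plus signs if $v\in\theta$, and $2s$ plus signs otherwise. Put $z_{ijv}=0$ for $j>4s$. Component $j$ of worker $i$ is
$$\tfrac14\|x\|^2+\omega(x)\sum_vAz_{ijv}h_v(x).$$
Since $2aA=m$, every local average equals $F_\theta$ exactly. By Lemma F.2 and (8), the scaled instance is admissible.

A point with $\|x\|<2R$ *touches* $v$ if $|x_{\mathrm{parent}(v)}|>1/2$. A call touches $O(D)$ nodes, and its answer depends only on its signs $z_{ijv}$ at those nodes. We reveal these signs one at a time, and call each newly revealed sign a *probe*.

Let $P_0$ and $P_1$ be the laws of a probe off and on the path, given the worker's earlier signs at that node. After $u<s$ earlier signs, of which $u_+$ were positive,
$$P_0(+)=\frac{2s-u_+}{4s-u}\in\big[\tfrac13,\tfrac23\big],\qquad P_1(+)=P_0(+)+\frac a{4s-u}.$$
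Therefore, for both signs $y$,
$$P_1(y)/P_0(y)\in[1-\eta,1+\eta].\tag{10}$$

**Phases.** Treat the output as a call in step $N+1$. Divide the steps into phases $l=0,\dots,\Pi-1$ of length $s$. A call in phase $l$ is a *hit* if it touches the subtree rooted at $\theta_{(l+1)\nu}$. We stop at the first hit, before answering it. A successful output touches $\theta_D$ by Lemma F.2(ii), so success requires a hit.

A probe in phase $l$ is *critical* if its node lies on $\theta$ at depth greater than $l\nu$. Before a hit, such a node has depth less than $(l+1)\nu$ and was not touched in earlier phases. Hence each call makes fewer than $\nu$ critical probes, and (10) applies to all of them.

**The ideal experiment.** Answer critical probes from $P_0$, and all other probes from their true conditional laws. This is well defined, because any $s$ signs can be completed to a vector with $2s+a$ plus signs.

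In both the true and the ideal experiment, the probability of a hit-free transcript of the phases before $l$ depends on $\theta$ only through $\theta_{l\nu}$. Condition on this transcript and on $\theta_{l\nu}$. Then $\theta_{(l+1)\nu}$ is uniform among $2^\nu$ nodes.

In phase $l$ of the ideal experiment, all nodes deeper than $l\nu$ are answered from $P_0$. If we let the phase run to its end, the touched nodes are therefore independent of $\theta_{(l+1)\nu}$. There are at most $P=O(nN\nu)$ of them, so the conditional probability of a hit is at most $P2^{-\nu}$. We choose the constant in $\nu$ so that
$$\Pi\sqrt{P2^{-\nu}e^{\nu/4}}\le\tfrac14.\tag{11}$$
In particular, the ideal experiment has a hit with probability at most $1/4$.

**Case 1: $\eta^2ns\le1/4$.** Use no attackers, and keep the conditioning above. The true law of the stopped phase has a density $Z$ with respect to the ideal law. This density is a product of at most $ns\nu$ ratios (10), each with conditional mean $1$ under the ideal law. Hence $\mathbb EZ^2\le(1+\eta^2)^{ns\nu}\le e^{\nu/4}$. By Cauchy–Schwarz and (11), a hit occurs in some phase with probability at most $1/4$. This contradicts success.

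**Case 2: $\eta^2N\nu\log(10n)\le\pi^2/8$.** Here $\eta\le\pi/2$. Let $Z_i$ be the product of the ratios $P_1(y)/P_0(y)$ over the critical probes that worker $i$ has answered so far. We also stop the experiment as soon as some $Z_i$ exceeds $e^{\pi/2}$.

A Byzantine worker answers non-critical probes from the true conditional laws, given its own earlier answers. It answers a critical probe with $y$ with probability
$$Q_i(y)=\frac{P_0(y)-(1-\pi)Z_iP_1(y)}{1-(1-\pi)Z_i}.$$
This is a probability distribution, because $(1-\pi)Z_i(1+\eta)\le(1-\pi)e^\pi<1$.

Fix $\theta$, the random seed of the method, and a stopped transcript. The probability of this transcript is a product of one factor per worker. Relative to the ideal experiment, a good worker's factor is multiplied by $Z_i$. A Byzantine worker's factor is multiplied by the product of the ratios $Q_i(y)/P_0(y)$, which telescopes to $(1-(1-\pi)Z_i)/\pi$. Averaging over the worker's type gives
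$$(1-\pi)Z_i+\pi\cdot\frac{1-(1-\pi)Z_i}\pi=1.$$
The types are independent, so the stopped transcript under attack has *exactly* the ideal law.

Under that law, $\log Z_i\le\sum(P_1(y)/P_0(y)-1)$. The right side is a martingale with at most $N\nu$ increments, each bounded by $\eta$. By the maximal Azuma–Hoeffding inequality, some $Z_i$ exceeds $e^{\pi/2}$ with probability at most
$$n\exp\Big(-\frac{\pi^2}{8\eta^2N\nu}\Big)\le\frac1{10}.$$
The method thus succeeds with probability at most $\frac14+\frac1{10}<\frac23$, a contradiction.

Both inequalities in (9) therefore hold. ∎
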